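\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{summary}{Main results (informal summary)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\title[Rolls at the zigzag boundary]{Stability of rolls at the zigzag boundary under large nonlocalized displacements}
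\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stress-free roll of the Swift--Hohenberg equation on $\R^d$, whose wavenumber lies on the zigzag boundary. Under a spectral condition, which we verify near onset, we prove that it is Lyapunov stable in the supremum norm for every $d\ge2$. In the plane we prove that the roll also survives bounded displacements of arbitrary size, provided their gradient is small. No localization is assumed. Stability at the zigzag boundary was previously known for small localized perturbations. Up to a time-integrable error, the displacement follows the gradient flow of the nonlinear smectic energy. This fourth-order equation is critical for bounded data and has no maximum principle. We show that in the plane its solutions nevertheless obey scale-invariant bounds for data of any size. The proof combines two exponential entropies with a non-concentration estimate, obtained from an explicit self-similar weight, which makes the local energy dissipation superlinear.
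\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and let $f\colon\R\to\R$ be smooth. We study the Swift--Hohenberg equation
\begin{equation}\label{SH}
u_t=-(1+\Delta)^2u+f(u),\qquad z=(x,y)\in\R\times\R^{d-1},
\end{equation}
with bounded, uniformly continuous initial data $u_0\in\Cub(\R^d)$. The standard example is $f(u)=\mu u-u^3$. A \emph{roll} is a nonconstant periodic equilibrium $U(x)$. Rolls come in families parametrized by the wavenumber, and a roll is \emph{stress-free} if the energy per unit volume is critical along the family. Such a roll marks the \emph{zigzag boundary}, where the transverse phase diffusion coefficient changes sign. Although marginal, it is of particular importance: it is the roll favored by the energy, and the one that grain boundaries are observed to select~\cite{LS}.

\begin{summary}
Let $U$ be a spectrally stable stress-free roll.
\begin{itemize}
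\item In every dimension, $U$ is Lyapunov stable in $\Cub(\R^d)$.
\item If $d=2$, a solution starting near $U(x-\phi_0(z))$, with $\phi_0$ of any bounded size and $\nabla\phi_0$ small, converges to a displaced roll $U(x-\psi(t,z))$. The displacement stays bounded and its gradient tends to zero.
\item Up to a time-integrable error, $\psi$ solves the phase equation
\begin{equation}\label{PE}
\phi_t=\cS(\phi):=a\big(E_x-\nabla_y\cdot(E\nabla_y\phi)\big)-b\Delta_y^2\phi,\qquad E:=\phi_x-\tfrac12|\nabla_y\phi|^2,
\end{equation}
with constants $a,b>0$.
\end{itemize}
\end{summary}
Equation~\eqref{PE} is the $L^2$-gradient flow of the smectic energy $\frac12\int aE^2+b(\Delta_y\phi)^2$. The hypotheses are given in Section~\ref{s:hyp} and the theorems in Section~\ref{s:main}.

\subsection{Existing results}
The spectrally stable rolls near onset were determined by Mielke~\cite{Mi}. In the interior of the stable band, nonlinear stability against localized perturbations was proved by Schneider~\cite{Sch} for $d=1$ and by Uecker~\cite{Ue} for $d=2$. The closest result to ours is due to Chowdhary, Haberle, Ofori-Atta and Wu~\cite{CHOW}. They treat the zigzag boundary for $d=2$ and show that perturbations whose Fourier transform is small in $L^1\cap L^\infty$ decay like $t^{-3/4}$. For such data the nonlinearity is asymptotically irrelevant.

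For nondegenerate wave trains on the line, localization has been removed in stages. Small phase offsets were treated in~\cite{JNRZ,SSSU}, large ones in~\cite{IS}, and small $\Cub$-perturbations in~\cite{dR}. Alexopoulos and de Rijk~\cite{AdR} allow large, fully nonlocalized modulations. In several dimensions, de Rijk and van Winden~\cite{dRvW} proved $\Cub$-stability of planar fronts. In these works the phase obeys a viscous Hamilton--Jacobi equation, which has a maximum principle and is linearized by the Cole--Hopf transform.

Neither tool is available for~\eqref{PE}. The equation is invariant under $\phi\mapsto\phi(\ell^4t,\ell^2x,\ell y)$, so all its nonlinear terms are critical for bounded data. Moreover, dilated rolls buckle: for $d=2$ the linearization at $\phi=\epsilon x$ has the symbol $-a\xi^2+a\epsilon\eta^2-b\eta^4$. A displacement of size $M$ sustains a dilation $\epsilon$ for a time of order $M^2/\epsilon^2$. One therefore expects transient amplification by a factor $\re^{cM^2}$, however small the gradient is.

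\subsection{Method of proof}
The proof has two independent parts. The first reduces~\eqref{SH} to~\eqref{PE}. It uses mode filters~\cite{Sch}, coordinates that follow the displaced roll~\cite{DSSS,JNRZ}, and the rotation-covariant expansion of Cross and Newell~\cite{CN}. As in~\cite{dRvW}, we view the modulation as a solution of a forced effective equation, and we recover lost derivatives by interpolating against bounds for the original semilinear problem.

The second and main part is an a priori bound for~\eqref{PE}. For small data this is a scale-invariant Duhamel argument in the spirit of~\cite{KL}. For large data and $d=2$, normalize $a=b=1$. The factorization of the smectic energy through $E\pm\phi_{yy}$, and its link to the Cole--Hopf transform, are well known in the static theory~\cite{GW,BM,EINP,SK,NY}. We observe that $\re^{\pm\phi/2}$ are entropies for the \emph{flow}, with dissipation $\frac14\re^{\pm\phi/2}(E\pm\phi_{yy})^2$. They control averages of $\phi$ but do not exclude narrow spikes. We then show that the entropy in a strip of width $h$ is $O(h^\beta)$ for some $\beta>2/3$. Such an exponent is what we need to bound the local energy by a power less than one of the local energy dissipation. This gain absorbs the energy flux and closes the estimate.

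\subsection{Assumptions}\label{s:hyp}
We write $\langle v,w\rangle$ for the mean of $\bar vw$ over a period.
\begin{hypothesis}[Stress-free roll]\label{H1}
Equation~\eqref{SH} has an even roll $U$ of period $2\pi/k$ with $\langle U'',U''\rangle=\langle U',U'\rangle$.
\end{hypothesis}
The linearization $L=-(1+\Delta)^2+f'(U)$ has the self-adjoint Bloch operators
\[
L_\zeta=-\big(1+(\partial_x+\ri\xi)^2-|\eta|^2\big)^2+f'(U),\qquad \zeta=(\xi,\eta)\in[-\tfrac k2,\tfrac k2]\times\R^{d-1},
\]
which act on $2\pi/k$-periodic functions.
\begin{hypothesis}[Spectral stability]\label{H2}
The kernel of $L_0$ is spanned by $U'$, and there is $c>0$ such that $L_\zeta\le-c(\xi^2+|\eta|^4)$ for all $\zeta$.
\end{hypothesis}
The next fact is essentially contained in~\cite{Mi,CHOW}. We prove it in Appendix~\ref{s:app}. It makes all our results unconditional near onset.
\begin{proposition}\label{p:onset}
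Both hypotheses hold for $f(u)=\mu u-u^3$ and all sufficiently small $\mu>0$.
\end{proposition}

\subsection{Main results}\label{s:main}
We assume Hypotheses~\ref{H1} and~\ref{H2} from now on. The constants $a,b$ are defined in~\eqref{disp}, and $\|\cdot\|$ denotes the supremum norm on $\R^d$.

\begin{theorem}[Convergence to a displaced roll]\label{t:main}
There is $M_d\in(0,\infty]$, with $M_2=\infty$, such that for every $M\in(0,M_d)$ there are $C,\delta_0>0$ with the following property. Let $\delta\in(0,\delta_0]$ and
\[
u_0=U(x-\phi_0)+v_0,\qquad \|\phi_0\|\le M,\qquad \|\nabla\phi_0\|+\|v_0\|\le\delta,
\]
where $\phi_0$ is Lipschitz and $v_0\in\Cub(\R^d)$. Then the solution $u$ of~\eqref{SH} is global. There is a function $\psi$ on $[1,\infty)\times\R^d$ with $\|\psi(1)-\phi_0\|\le C\delta$ such that, for $t\ge1$ and $\tau=t+\delta^{-4/5}$,
\begin{align}
\|u(t)-U(x-\psi(t))\|&\le C\tau^{-1/2},\label{m1}\\
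\|\psi\|+\tau^{1/4}\|\nabla_y\psi\|+\tau^{1/2}\big(\|\psi_x\|+\|\nabla_y^2\psi\|\big)&\le C,\label{m2}\\
\|\psi_t-\cS(\psi)\|&\le C\tau^{-17/16}.\label{m3}
\end{align}
\end{theorem}

\begin{theorem}[Lyapunov stability]\label{t:lyap}
For every $d\ge2$ there are $C,\delta_0>0$ such that, if $u_0\in\Cub(\R^d)$ and $\|u_0-U\|\le\delta_0$, then $u$ is global and $\|u(t)-U\|\le C\|u_0-U\|$ for all $t\ge0$.
\end{theorem}

Uniform convergence to a translate of $U$ fails in general. Indeed, if $u_0$ approaches different translates as $x\to\pm\infty$, then so does $u(t)$. Decay of the data, at any rate, restores convergence.

\begin{corollary}[Asymptotic stability]\label{c:asym}
If, in Theorem~\ref{t:main}, $\phi_0$ and $v_0$ tend to zero as $|z|\to\infty$, then $\|u(t)-U\|\to0$ as $t\to\infty$.
\end{corollary}

These results rest on the following bound. We call $\phi$ \emph{regular} if it is $C^1$ in time with values in $C_b^m(\R^d)$ for every $m$, and we set
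\[
Y_\phi(t)=\|\phi(t)\|+t^{1/4}\|\nabla_y\phi(t)\|+t^{1/2}\big(\|\phi_x(t)\|+\|\nabla_y^2\phi(t)\|\big).
\]
\begin{theorem}[A priori bound for the phase equation]\label{t:phase}
Let $0<T\le T_1$, and let $\phi$ be a regular solution of $\phi_t=\cS(\phi)+G$ on $[T,T_1]$ with
\begin{equation}\label{data}
Y_\phi(T)\le M,\qquad \|G(t)\|\le MT^{1/16}t^{-17/16}.
\end{equation}
\begin{enumerate}
\item[(i)] There are $m_0,C_0>0$ such that $M\le m_0$ implies $Y_\phi\le C_0M$ on $[T,T_1]$.
\item[(ii)] If $d=2$, then $Y_\phi\le C(M)$ on $[T,T_1]$ for every $M$.
\end{enumerate}
The constants do not depend on $T$, $T_1$ or $\phi$.
\end{theorem}

\subsection{Notation}
The \emph{weight} of a multi-index $\alpha=(\alpha_x,\alpha_y)$, and of $\partial^\alpha$ and $\zeta^\alpha$, is $[\alpha]=2\alpha_x+|\alpha_y|$. A \emph{monomial} is a product of factors $\partial^\alpha\psi$ with $\alpha\ne0$. Its degree is the number of factors, and its weight is the sum of their weights. We write $m(D)$ for the Fourier multiplier with symbol $m$, and $B_r(z)$ for a ball. The norm of $L^p_{\rm ul}$ is $\sup_z\|\cdot\|_{L^p(B_1(z))}$. The symbol $\lesssim$ hides a constant. A bound by $t^{-p+}$ means a bound by $C_\epsilon t^{-p+\epsilon}$ for every $\epsilon>0$.

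We use standard semilinear parabolic theory and the singular Gr\"onwall lemma as in~\cite{He}. In particular, a solution of~\eqref{SH} in $\Cub$ is smooth for positive times and exists as long as it stays bounded.

\section{Linear theory: mode filter and semigroup estimates}
Choose $k_0\in(0,k/8)$ so small that, for $|\zeta|<2k_0$, the zero eigenvalue of $L_0$ continues to a simple eigenvalue $\lambda(\zeta)$ that is uniformly separated from the remaining spectrum. We normalize its eigenfunction $q_\zeta$ by $\langle q_\zeta,U'\rangle=1$. Both are smooth in $(\xi,|\eta|^2)$, and $\lambda$ is even in $\xi$. The derivative of $\lambda$ with respect to $|\eta|^2$ at $0$ is a multiple of $\langle U',(1+\partial_x^2)U'\rangle$, which vanishes by Hypothesis~\ref{H1}. Hence
\begin{equation}\label{disp}
\lambda(\zeta)=-a\xi^2-b|\eta|^4+\text{Taylor terms of weight}\ge6,
\end{equation}
and $a,b>0$ by Hypothesis~\ref{H2}. Put $\Lambda=a\partial_x^2-b\Delta_y^2$. Then $\cS(\phi)=\Lambda\phi+aQ(\phi)$, where
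\begin{equation}\label{Q}
Q(\phi)=-\tfrac12\partial_x|\nabla_y\phi|^2-\nabla_y\cdot(E\nabla_y\phi)=\phi_x\Delta_y\phi-\nabla_y\cdot\big((\phi_x+E)\nabla_y\phi\big).
\end{equation}
Let $\cX$ be the Banach space of real bounded functions with Fourier support in $\{|\zeta|\le k_0\}$. By Bernstein's inequality, every derivative is a bounded operator on $\cX$.

\begin{lemma}[Multiplier bounds]\label{l:mult}
\leavevmode
\begin{enumerate}
\item[(i)] Let $h$ be bounded with Fourier support in a fixed closed ball about $0$. If $m$ is smooth near this ball and its Taylor terms at $0$ have weight at least $j$, then $\|m(D)h\|\lesssim\sum_{j\le[\alpha]\le2j}\|\partial^\alpha h\|$.
\item[(ii)] For $h\in\cX$ we have $\|\partial^\alpha\re^{t\lambda(D)}h\|\lesssim(1+t)^{-[\alpha]/4}\|h\|$.
\item[(iii)] We have $\|\partial^\alpha\re^{t\Lambda}h\|\lesssim t^{-[\alpha]/4}\|h\|$. If $d=2$ and $t\le1$, then $\|\partial^\alpha\re^{t\Lambda}h\|\lesssim t^{-([\alpha]+3/p)/4}\|h\|_{L^p_{\rm ul}}$.
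\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Taylor's formula gives $m=\sum_{j\le[\alpha]\le2j}\zeta^\alpha m_\alpha$ near the ball, with $m_\alpha\in C_c^\infty$. For (ii), multiply $\re^{t\lambda}$ by a cutoff and replace $\zeta$ by $(t^{-1/2}\xi,t^{-1/4}\eta)$. By~\eqref{disp} and Hypothesis~\ref{H2}, the resulting symbols are bounded in the Schwartz space for $t\ge1$. The case $t\le1$ is immediate. Part (iii) follows by scaling the Schwartz kernel of $\re^{\Lambda}$.
\end{proof}

Fix radial cutoffs $\chi\in C_c^\infty(B_{k_0})$ and $\tilde\chi\in C_c^\infty(B_{2k_0})$ with values in $[0,1]$, such that $\chi=1$ near $0$ and $\tilde\chi=1$ on $B_{k_0}$. Let $P$ and $J$ be the integral operators with the respective kernels
\[
\int\re^{\ri\zeta\cdot(z-z')}\chi(\zeta)\overline{q_\zeta(x')}\frac{\rd\zeta}{(2\pi)^d},\qquad
\int\re^{\ri\zeta\cdot(z-z')}\tilde\chi(\zeta)\frac{q_\zeta(x)}{\langle q_\zeta,q_\zeta\rangle}\frac{\rd\zeta}{(2\pi)^d}.
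\]
These kernels are real and decay rapidly in $z-z'$. Thus $P\colon L^\infty\to\cX$ and $J\colon L^\infty\to L^\infty$ are bounded. Let $c(x)$ be smooth and periodic, and let $h$ be bounded with Fourier support in $\{|\zeta|\le4k_0\}$. Self-adjointness of $L$, and expansion of $\bar q_\zeta c$ in a Fourier series, give
\begin{equation}\label{P}
PL=\lambda(D)P,\qquad P(ch)=\chi(D)\langle q_D,c\rangle h,\qquad P(U'h)=\chi(D)h.
\end{equation}
In the Bloch representation, $JP$ is $\chi(\zeta)$ times the orthogonal projection onto $q_\zeta$. In particular, it commutes with $L$.

\begin{lemma}[Damped modes]\label{l:damp}
There is $c>0$ such that $\|\re^{tL}(I-JP)h\|\lesssim\re^{-ct}\|h\|$ for all $t\ge0$.
\end{lemma}
\begin{proof}
It suffices to treat $t\ge1$. By Hypothesis~\ref{H2} and self-adjointness, the operator has norm at most $\re^{-c_1t}$ on $L^2$, for some $c_1>0$. The kernel of $\re^{tL}$ obeys the usual fourth-order bound $Ct^{-d/4}\exp(Ct-c_2|z-z'|^{4/3}t^{-1/3})$. In particular, $\re^L$ maps $L^2$ to $L^\infty$. Integration by parts in $\zeta$ bounds the kernel of $\re^{tL}JP$ by $Ct^{d+1}|z-z'|^{-d-1}$. Splitting $h$ into its parts inside and outside $B_r(z)$, we obtain
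\[
|\re^{tL}(I-JP)h(z)|\lesssim\big(\re^{-c_1t}r^{d/2}+\re^{Ct-r}+t^{d+1}r^{-1}\big)\|h\|.
\]
Now take $r=\re^{c_1t/d}$.
\end{proof}

\section{Nonlinear theory: tracking scheme}
\subsection{Roll modulation}
Given a function $\psi$ with small gradient, set
\begin{equation}\label{v}
v(t,x,y)=u\big(t,x+\psi(t,x,y),y\big)-U(x).
\end{equation}
In the new coordinates the gradient becomes
\[
\nabla^\psi=\Big(\frac{\partial_x}{1+\psi_x},\ \nabla_y-\frac{\nabla_y\psi}{1+\psi_x}\partial_x\Big).
\]
Write $\Delta^\psi=\nabla^\psi\cdot\nabla^\psi$ and $\cF_\psi(w)=-(1+\Delta^\psi)^2w+f(w)$. To first order we have $u=U+v-U'\psi$, so the part of $\cF_\psi(U+v)$ that is linear in $(v,\psi)$ is $L(v-U'\psi)$. Equation~\eqref{SH} becomes
\begin{equation}\label{veq}
(\partial_t-L)(v-U'\psi)=\cN:=\cF_\psi(U+v)-L(v-U'\psi)+\psi_t\frac{v_x-U'\psi_x}{1+\psi_x}.
\end{equation}
We will determine $\psi(t)\in\cX$ from $u(t)$ by the condition
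\begin{equation}\label{gauge}
\Gamma(t,\psi):=\psi+P(v-U'\psi)=0.
\end{equation}
By~\eqref{P} and~\eqref{veq}, this condition implies
\begin{equation}\label{psieq}
\psi_t=\lambda(D)\psi-P\cN,\qquad Pv=(\chi(D)-1)\psi.
\end{equation}
The derivative of $\Gamma$ in $\psi$ is the map $h\mapsto h+P\big(\frac{v_x-U'\psi_x}{1+\psi_x}h\big)$. It is invertible on $\cX$ whenever $\|v_x\|+\|\psi_x\|$ is small.

\subsection{Approximate profile}
\begin{lemma}[Corrector]\label{l:A}
There is a function $A$ of $x$ and of the derivatives $\partial^\alpha\psi$ with $1\le|\alpha|\le3$, periodic in $x$ and smooth for small values of the derivatives, with the following properties.
\begin{enumerate}
\item[(i)] Its Taylor expansion contains only monomials of weight at least $2$. The coefficients of those of weight at most $3$ are orthogonal to $U'$.
\item[(ii)] We have
\begin{equation}\label{res}
\cF_\psi(U+A)=-aU'\big(\psi_{xx}+Q(\psi)\big)+Z_1+Z_2.
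\end{equation}
Here $Z_1,Z_2$ are smooth functions of $x$ and finitely many derivatives of $\psi$, periodic in $x$. The term $Z_1$ is linear in derivatives of order at least $4$. The Taylor expansion of $Z_2$ contains only monomials of degree at least $2$ and weight at least $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $L_0$ is invertible on even functions. So for $s$ near $1$ there is a smooth family of even $2\pi/k$-periodic solutions $V(x;s)$ of $-H^2V+f(V)=0$, where $H=1+s\partial_x^2$, with $V(\cdot;1)=U$. The kernel of $L^s=-H^2+f'(V)$ is spanned by $V_x$. We evaluate these objects at
\[
n=\nabla^\psi x=\frac{(1,-\nabla_y\psi)}{1+\psi_x},\qquad s=|n|^2=1-2E+\text{nonlinear terms of weight}\ge4,
\]
where $E$ is formed from $\psi$.

Say that an expression has \emph{order} $j$ if it is a sum of terms $c(x,n)\prod_i(\nabla^\psi)^{\alpha_i}n$ with $\sum_i|\alpha_i|=j$. On such expressions $\nabla^\psi=n\partial_x+\nabla'$. Here $\partial_x$ acts only on the explicit variable $x$, while $\nabla'$ acts through $n$ and raises the order by one. Hence
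\[
1+\Delta^\psi=H+\cB+\nabla'\cdot\nabla',\qquad \cB=(2n\cdot\nabla'+\dv n)\partial_x,\qquad \dv=\nabla^\psi\cdot{}.
\]
We set $U+A=V+V_1+V_2$, with $V_j$ of order $j$. The part of $\cF_\psi(U+A)$ of order one is $L^sV_1-(H\cB+\cB H)V$. Its second term is odd in $x$. Since $H$ is symmetric,
\[
\langle V_x,(H\cB+\cB H)V\rangle=2\dv(\Sigma(s)n),\qquad \Sigma(s):=\langle V_x,HV_x\rangle.
\]
We may therefore choose $V_1$ odd and orthogonal to $V_x$, so that the part of order one equals
\begin{equation}\label{ord1}
-2V_x\dv(\Sigma(s)n)/\langle V_x,V_x\rangle.
\end{equation}
The part of order two is $L^sV_2$ plus an even function of $x$. We remove it by an even choice of $V_2$.

Each of $V-U$, $V_1$ and $V_2$ has weight at least $2$. By parity, $\langle U',A\rangle=\langle U'-V_x,V_1\rangle$, which has weight at least $4$. This proves (i).

A monomial of degree $p$ in an expression of order $j$ contains $j+p$ derivatives. So all terms of order at least $3$ belong to $Z_1+Z_2$. Hypothesis~\ref{H1} says that $\Sigma(1)=0$. Thus, up to nonlinear terms of weight at least $5$, the expression~\eqref{ord1} equals
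\[
-a'U'\big(E_x-\nabla_y\cdot(E\nabla_y\psi)\big),\qquad a'=-4\Sigma'(1)/\langle U',U'\rangle.
\]
This is~\eqref{res} with $a'$ in place of $a$. Inserting $\psi=\re^{\ri\xi x}$ in its linear part gives $L_{(\xi,0)}(U'+O(\xi))=-a'\xi^2U'+O(\xi^4)$. Pairing with $q_{(\xi,0)}$ shows that $a'=a$.
\end{proof}

\section{Nonlinear theory: analysis of the phase equation}
This section proves Theorem~\ref{t:phase}.

\subsection{Small data}
\begin{proof}[Proof of Theorem~\ref{t:phase}(i)]
Let $\phi^{\rm lin}(t)=\re^{(t-T)\Lambda}\phi(T)$ and $Z(t)=\sup_{[T,t]}Y_\phi$. We have $Y_{\phi^{\rm lin}}\lesssim Y_\phi(T)$. For $t\le2T$ this follows by placing the derivatives on the data, and for $t\ge2T$ by placing them on the kernel.

In the Duhamel integral we use the first form of $Q$ in~\eqref{Q}, except for derivatives of weight $2$ and times $s\ge t/2$, where we use the second. By Lemma~\ref{l:mult}(iii), each contribution to $Y_\phi(t)$ is at most
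\[
C(Z^2+Z^3)\int_0^tt^{1/2}(t-s)^{-3/4}s^{-3/4}\rd s.
\]
The integral does not depend on $t$. Therefore
\begin{equation}\label{small}
Y_\phi(t)\le Y_{\phi^{\rm lin}}(t)+C\big(Z(t)^2+Z(t)^3\big)+C\int_T^t\|G(s)\|\rd s+C\sup_{s\in[T,t]}s\|G(s)\|.
\end{equation}
The terms involving $G$ are $O(M)$. A continuity argument finishes the proof. We take $m_0$ so small that the second term in~\eqref{small} is at most $Z/2$ whenever $Z\le2C_0m_0$.
\end{proof}

\subsection{Exponential entropies}\label{s:ent}
For the rest of this section, $d=2$ and constants may depend on $M$. The substitution $\phi=\ell\tilde\phi(at,x,y/\sqrt\ell)$ with $\ell=\sqrt{b/a}$ reduces us to $a=b=1$. By scale invariance it suffices to bound $Y_\phi(1)$ when $T\le T_1=1$. Set
\[
F=\cS(\phi)=\phi_t-G,\quad W=\re^{\phi/2},\quad R=E+\phi_{yy},\quad \widetilde W=\re^{-\phi/2},\quad \widetilde R=E-\phi_{yy}.
\]
The symmetry $\phi(x,y)\mapsto-\phi(-x,y)$ exchanges $(W,R)$ and $(\widetilde W,\widetilde R)$. Every estimate below for the first pair therefore also holds for the second. Since $E_{yy}=\phi_{xyy}-(\phi_y\phi_{yy})_y$, direct differentiation gives
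\begin{align}
F&=R_x-R_{yy}-(R\phi_y)_y,\label{I1}\\
(\partial_x+\partial_y^2)W&=\tfrac12WR+\tfrac12W\phi_y^2,\label{I2}\\
(\partial_x-\partial_y^2)(WR)&=WF+\tfrac12WR^2.\label{I3}
\end{align}
As $W_t=\frac12W(F+G)$, the last identity is the entropy balance
\begin{equation}\label{ent}
W_t+\tfrac14WR^2=\tfrac12(\partial_x-\partial_y^2)(WR)+\tfrac12WG.
\end{equation}
Let $\omega_z(z')=\sech(x'-x)\sech(y'-y)$. We test~\eqref{ent} with $\omega_z$ and apply the inequalities of Young and Gr\"onwall. Since $\int_T^1\|G\|\le16M$, we obtain, uniformly in $z$,
\begin{equation}\label{ent2}
\sup_{t\in[T,1]}\int\omega_zW+\int_T^1\!\!\int\omega_zWR^2\lesssim1.
\end{equation}

The next lemma limits how far $W$ can concentrate. We fix $\beta=0.67$. All that matters is that
\begin{equation}\label{beta}
\beta>\tfrac23\qquad\text{and}\qquad(1-\beta)\sqrt\pi>\beta\sqrt{2/\re}.
\end{equation}
These two conditions are compatible because $\pi\re>8$.

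\begin{lemma}[Non-concentration]\label{l:morrey}
For all $t_0\in[T,1]$, $h\in(0,1]$ and $(x_0,y_0)\in\R^2$,
\[
\int_{|x-x_0|\le h}\int_\R\sech(y-y_0)W(t_0,x,y)\rd y\rd x\lesssim h^\beta.
\]
\end{lemma}
\begin{proof}
Take $x_0=y_0=0$, and put $\rho_i(t,x)=\int\sech(y)WR^i\rd y$ for $i=0,1,2$. Then $\rho_1^2\le\rho_0\rho_2$. Since $|\sech''|\le\sech$, the identities~\eqref{ent} and~\eqref{I2} give
\begin{equation}\label{rho}
\partial_t\rho_0+\tfrac14\rho_2\le\tfrac12\partial_x\rho_1+\sqrt{\rho_0\rho_2}+\|G\|\rho_0,\qquad 0\le\partial_x\rho_0+\rho_0-\tfrac12\rho_1.
\end{equation}

\emph{Step 1: The weights.} Define
\[
m(\sigma)=\frac\sigma2+\frac{1-\beta}2\re^{\sigma^2/4}\int_\sigma^\infty\re^{-r^2/4}\rd r,\qquad \Phi(\sigma)=\exp\int_0^\sigma(m(r)-r)\rd r.
\]
Then
\begin{equation}\label{ode}
m'=\tfrac\beta2+\tfrac12\sigma m-\tfrac14\sigma^2.
\end{equation}
Clearly $m>0$ on $[0,\infty)$. For $r>0$, the bound $\int_{-r}^\infty\re^{-s^2/4}\rd s\ge\sqrt\pi+r\re^{-r^2/4}$ and~\eqref{beta} give
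\[
2\re^{-r^2/4}m(-r)\ge(1-\beta)\sqrt\pi-\beta r\re^{-r^2/4}\ge(1-\beta)\sqrt\pi-\beta\sqrt{2/\re}>0.
\]
So $m>0$ everywhere. As $\sigma\to\infty$ we have $m-\sigma=-\sigma/2+O(1/\sigma)$. As $\sigma\to-\infty$ the function $m$ is comparable to $\re^{\sigma^2/4}$. Hence $\Phi$, $m\Phi$ and their derivatives are $O(\re^{-2|\sigma|})$.

For $t\in[T,t_0]$ put
\[
\tau=t_0+h^2-t\in(0,2],\qquad\sigma=x/\sqrt\tau,\qquad w=\tau^{-\beta/2}\Phi(\sigma),\qquad\nu=\tau^{-1/2}m(\sigma)w.
\]
By~\eqref{ode},
\begin{equation}\label{dual}
w_t-\nu_x+\frac{(w_x+\nu)^2}{4w}=\frac w\tau\Big[\frac\beta2+\frac{\sigma(m-\sigma)}2-m'-m(m-\sigma)+\frac{(2m-\sigma)^2}4\Big]=0.
\end{equation}

\emph{Step 2: Testing.} Multiply the two inequalities in~\eqref{rho} by $w>0$ and $\nu>0$, respectively, add them, and integrate in $x$. We have
\[
-\tfrac12(w_x+\nu)\rho_1-\tfrac14w\rho_2\le\frac{(w_x+\nu)^2}{4w}\rho_0.
\]
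Thus~\eqref{dual} and~\eqref{ent2} yield
\[
\Big(\frac{\rm d}{{\rm d}t}-\|G\|\Big)\int w\rho_0\le\int\big(\nu\rho_0+w\sqrt{\rho_0\rho_2}\big)\lesssim\tau^{-\frac{1+\beta}2}+\tau^{-\beta}+\int\omega_0WR^2.
\]
The time integral of the right-hand side is bounded, because $\beta<1$. At time $T$ we have $W\lesssim1$, so $\int w\rho_0\lesssim\tau^{(1-\beta)/2}\lesssim1$. Hence $\int w\rho_0\lesssim1$ at time $t_0$. At that time $w\gtrsim h^{-\beta}$ for $|x|\le h$.
\end{proof}

\subsection{Coercivity of the dissipation}
At a fixed time, define the local energy and the local dissipation by
\[
\cE(z)=1+\int_{B_4(z)}(E^2+\phi_{yy}^2),\qquad \cD(z)=1+\int\omega_zF^2.
\]
\begin{lemma}[Sublinear energy bound]\label{l:coer}
Uniformly in $t\in[T,1]$ and $z\in\R^2$,
\[
\|\omega_zW\|+\|\omega_z\widetilde W\|\lesssim\cD(z)^{(3-2\beta)/5},\qquad \cE(z)\lesssim\cD(z)^{(7-3\beta)/5}.
\]
\end{lemma}
\begin{proof}
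For $\ell>0$, the operators $K_\pm=(\ell^{-2}\pm\partial_x-\partial_y^2)^{-1}$ are convolutions with the nonnegative kernels
\[
K_\pm(x,y)=\mathbf 1_{\pm x>0}\,(4\pi|x|)^{-1/2}\exp\Big(-\frac{|x|}{\ell^2}-\frac{y^2}{4|x|}\Big).
\]
By~\eqref{I3} and $\frac12R^2+\ell^{-2}R\ge-\ell^{-4}$, we have $-WR\le K_+[W(|F|+\ell^{-4})]$. By~\eqref{I2}, we have $W\le K_-[\ell^{-2}W-\frac12WR]$. Therefore
\begin{equation}\label{point}
W\le\ell^{-2}K_-W+K_-K_+\big[W(|F|+\ell^{-4})\big].
\end{equation}
Let $\Omega(x,y)=\exp(-\frac14(|x|/\ell^2+|y|/\ell))$. By scaling, $\|K_\pm/\Omega\|_{L^2}\lesssim\ell^{1/2}$. Since $\Omega(z_1)\Omega(z_2)\le\Omega(z_1+z_2)$, it follows that $K_-*K_+\lesssim\ell\,\Omega$. For a point $z'$ write $\Omega'=\Omega(z'-\cdot)$. The Cauchy--Schwarz inequality in~\eqref{point} gives
\begin{equation}\label{point2}
W(z')\lesssim\Big(\int\Omega'W^2\Big)^{1/2}\Big(\ell^{-3/2}+\ell\Big(\int\Omega'F^2\Big)^{1/2}\Big).
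\end{equation}
Let $\ell\le1/8$. Then $\omega_z(z')\sqrt{\Omega'}\le\omega_z$. Summing Lemma~\ref{l:morrey} over strips of width $\ell^2$ gives $\int\sqrt{\Omega'}\,W\lesssim\ell^{2\beta}$. Put $S=\|\omega_zW\|$, which is finite. We multiply~\eqref{point2} by $\omega_z(z')$ and take the supremum over $z'$. This gives
\[
S\lesssim S^{1/2}\ell^\beta\big(\ell^{-3/2}+\ell\cD^{1/2}\big).
\]
The choice $\ell=\cD^{-1/5}/8$ proves the first claim.

Next we test~\eqref{I3} with $\omega_z^2$. By Young's inequality and~\eqref{ent2},
\[
\int\omega_z^2WR^2\lesssim1+\int\omega_z^2W|F|\lesssim1+S^{1/2}\cD^{1/2}.
\]
On $B_4(z)$ we have $1/W=\widetilde W\lesssim\cD^{(3-2\beta)/5}$. Hence $\int_{B_4(z)}R^2\lesssim\cD^{(7-3\beta)/5}$. The same bound holds for $\widetilde R$, and $R^2+\widetilde R^2=2(E^2+\phi_{yy}^2)$.
\end{proof}

Since $\beta>2/3$, the exponent $(7-3\beta)/5$ is less than one. The lemma also shows that $\Theta(z):=1+\sup_{B_4(z)}|\phi|\lesssim1+\log\cD(z)$. So there is $\gamma\in(0,1)$, for instance $\gamma=10^{-3}$, such that
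\begin{equation}\label{gain}
\Theta^8\cE^{1+\gamma}\lesssim\cD.
\end{equation}

\begin{lemma}[Flux bound]\label{l:flux}
We have $\int_{B_1(z)}(R_y^2+R^2\phi_y^2)\lesssim\cE(z)^{2-\gamma}\cD(z)$.
\end{lemma}
\begin{proof}
All balls are centered at $z$. Let $\cH^j$ be the space with norm $\|(1+|\xi|+\eta^2)^{j/2}\hat h\|_{L^2}$. We have $|\xi\eta|^{2/3}\le|\xi|+\eta^2$. The embedding $\dot H^{1/3}(\R)\subset L^6(\R)$, applied in each variable, therefore gives $\cH^1\subset L^6$. By duality, $L^{6/5}\subset\cH^{-1}$.

For a cutoff $\vartheta$ we have $\int\vartheta^4\phi_y^4=-\int\phi(\vartheta^4\phi_y^3)_y$. Hence
\begin{equation}\label{L4}
\|\phi_y\|_{L^4(B_3)}^2\lesssim\Theta^2\cE^{1/2}.
\end{equation}
The same bound follows for $\phi_x=E+\frac12\phi_y^2$ in $L^2(B_3)$, and then for a localization of $\phi$ in $\cH^2$. So $\|\phi_y\|_{L^6(B_2)}\lesssim\Theta^2\cE^{1/2}$.

Now let $\vartheta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. By~\eqref{I1},
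\[
(1+\partial_x-\partial_y^2)(\vartheta R)=\vartheta F+(\vartheta R\phi_y-2\vartheta_yR)_y-\vartheta_yR\phi_y+(\vartheta+\vartheta_x+\vartheta_{yy})R.
\]
Put $X=\|\vartheta R\phi_y\|_{L^2}$. We estimate the right-hand side in $\cH^{-1}$, using $L^{6/5}$ for the third term. This gives $\|\vartheta R\|_{\cH^1}\lesssim\cD^{1/2}+X+\Theta^2\cE$. By H\"older's inequality,
\[
X^2\le\|\vartheta R\|_{L^2}\|\vartheta R\|_{L^6}\|\phi_y\|_{L^6(B_2)}^2\lesssim\Theta^4\cE^{3/2}\|\vartheta R\|_{\cH^1}.
\]
Thus $\|\vartheta R\|_{\cH^1}^2+X^2\lesssim\cD+\Theta^8\cE^3$, and~\eqref{gain} concludes the proof.
\end{proof}

\subsection{Large data}
\begin{proof}[Proof of Theorem~\ref{t:phase}(ii)]
Let $\cE_*(t)$ be the supremum of $\cE$ over $[t,1]\times\R^2$. It is finite because $\phi$ is regular.

\emph{Step 1: Energy in a long strip.} Fix $t_1\in[\max\{T,\frac14\},1]$, so that $\|G\|\lesssim1$ on $[t_1,1]$. For $z_0\in\R^2$ and $N\ge2$, set
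\[
\varpi=\sech\Big(\frac{x-x_0}2\Big)\sech\Big(\frac{y-y_0}N\Big),\qquad I=\frac1{2N}\int\varpi(R^2+\widetilde R^2),\qquad\overline\cD=\frac1N\int\varpi\cD.
\]
Since $R_t=(\partial_x-\phi_y\partial_y+\partial_y^2)\phi_t$, integration by parts and~\eqref{I1} give
\[
\frac{\rm d}{{\rm d}t}\,\frac12\int\varpi R^2=\int(F+G)\big(-\varpi F+(\varpi_{yy}-\varpi_x)R+\varpi_y(R\phi_y+2R_y)\big).
\]
The weight satisfies $|\varpi_y|\le\varpi/N$, $\int\varpi=2\pi^2N$ and $\varpi*\omega_0\lesssim\varpi$. In particular, $\overline\cD\lesssim1+N^{-1}\int\varpi F^2$. We apply Young's inequality, integrate Lemma~\ref{l:flux} against $\varpi$, and add the corresponding estimate for $\widetilde R$. The result is
\[
I'+c\overline\cD\le C(1+I)+CN^{-2}\cE_*(t_1)^{2-\gamma}\,\overline\cD\qquad\text{on }[t_1,1],
\]
with constants independent of $N$. We choose $N=C_1\cE_*(t_1)^{1-\gamma/2}$, with $C_1$ so large that the last term is at most $\frac c2\overline\cD$. By~\eqref{gain} and Jensen's inequality, $I^{1+\gamma}\lesssim\overline\cD$. Hence $I'+c'I^{1+\gamma}\le C'$. Since $\cE(t,z_0)\lesssim1+NI(t)$, we conclude that
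\begin{equation}\label{boot}
\cE(t,z_0)\lesssim\cE_*(t_1)^{1-\gamma/2}\big(1+\min\{I(t_1),(t-t_1)^{-1/\gamma}\}\big),\qquad t\in[t_1,1].
\end{equation}

\emph{Step 2: Uniformly local energy.} If $T\ge1/4$, take $t_1=T$. Then $I(T)\lesssim1$ by~\eqref{data}. So $\cE_*(T)\lesssim\cE_*(T)^{1-\gamma/2}$, that is, $\cE_*(T)\lesssim1$.

If $T<1/4$, put $s_j=\frac14+2^{-j-2}$. By~\eqref{boot},
\[
\log\cE_*(s_j)\le C(1+j)+(1-\tfrac\gamma2)\log\cE_*(s_{j+1}).
\]
Since $\cE_*(1/4)<\infty$, iteration gives $\cE_*(1/2)\lesssim1$. Let $t_0=T$ in the first case and $t_0=1/2$ in the second.

\emph{Step 3: Pointwise bounds.} On $[t_0,1]$ the functions $E$ and $\phi_{yy}$ are bounded in $L^2_{\rm ul}$. So is $\phi$, by~\eqref{ent2} for $W$ and $\widetilde W$. We have $(1-\partial_x-\partial_y^2)\phi\le\phi-R$. With $\ell=1$ this gives $\phi\le K_-(|\phi|+|R|)\lesssim1$. By symmetry, $\|\phi\|\lesssim1$. By~\eqref{L4}, $\phi_y$ is then bounded in $L^4_{\rm ul}$.

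It follows that $\|\phi_y^2\|_{L^4_{\rm ul}}+\|E\phi_y\|_{L^2_{\rm ul}}\lesssim\|\phi_y\|$. The first form in~\eqref{Q} and Lemma~\ref{l:mult}(iii) give
\[
\|\phi_y(t)\|\lesssim1+\|\partial_y\re^{(t-t_0)\Lambda}\phi(t_0)\|+\int_{t_0}^t(t-s)^{-15/16}\|\phi_y(s)\|\rd s.
\]
The second term is $O(1)$ in the first case and $O((t-t_0)^{-1/4})$ in the second. By the singular Gr\"onwall lemma, $\|\phi_y\|\lesssim1$ on $[T,1]$ or $[3/4,1]$, respectively. On that interval,
\[
\|\phi_x\phi_{yy}\|_{L^2_{\rm ul}}+\|(\phi_x+E)\phi_y\|\lesssim1+\|\phi_x\|.
\]
We repeat the argument for $\|\phi_x\|+\|\phi_{yy}\|$, using the second form in~\eqref{Q}. The kernel is now $(t-s)^{-7/8}$. This yields $Y_\phi(1)\lesssim1$.
\end{proof}

\section{Nonlinear theory: stability analysis}
We return to arbitrary $d\ge2$. It is convenient to place the initial data at time $T-1$, with $T$ large.

\begin{proposition}[Nonlinear iteration]\label{p:it}
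For every $M_*>0$ there are $C,T_0>0$ with the following property. Let $0<M\le M_*$ and $T\ge T_0$, and let $u$ solve~\eqref{SH} with
\[
u(T-1)=U(x-\phi_0)+v_0,\qquad\|\phi_0\|\le M/2,\qquad\|\nabla\phi_0\|+\|v_0\|\le MT^{-5/4}.
\]
Then there is $T_1\in(T,\infty]$ such that $u$ exists on $[T-1,T_1)$ with $\|u-U\|\le CM$, and~\eqref{gauge} has a solution $\psi\in C^1([T,T_1),\cX)$. It satisfies
\begin{gather*}
\|\psi(T)-\phi_0\|\le CMT^{-5/4},\qquad Y_\psi(T)\le\|\phi_0\|+CMT^{-3/4},\\
Y_\psi(t)\le M,\qquad\|v(t)\|\le CMt^{-1/2},\qquad\|\psi_t-\cS(\psi)\|\le CMt^{-17/16}.
\end{gather*}
If $T_1<\infty$, then $\sup_{[T,T_1)}Y_\psi=M$.
\end{proposition}
\begin{proof}
Constants may depend on $M_*$, but not on $M$ or $T$. With $A$ from Lemma~\ref{l:A}, define $r$ and $g$ by
\begin{equation}\label{rg}
v=A+r,\qquad\psi_t=\lambda(D)\psi+a\chi(D)Q(\psi)+g.
\end{equation}

\emph{Step 1: Initialization.} Put $\epsilon=MT^{-5/4}$ and $\psi^0=\chi(D)\phi_0$. Then $\psi^0-\phi_0$ and all derivatives of $\psi^0$ are $O(\epsilon)$. So $U(x-\psi^0)$ solves~\eqref{SH} up to $O(\epsilon)$. Therefore $u-U(x-\psi^0)$ is $O(\epsilon)$ on $[T-1,T]$, and it is $O(\epsilon)$ in $C^1$ at time $T$. For $\psi=\psi^0$ this gives $\|v(T)\|_{C^1}+\|\Gamma(T,\psi^0)\|\lesssim\epsilon$. The derivative of $\Gamma$ in $\psi$ is uniformly Lipschitz. The inverse function theorem thus provides a solution $\psi(T)=\psi^0+O(\epsilon)$ of~\eqref{gauge}, and
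\begin{equation}\label{init}
\|r(T)\|+\|\partial^\alpha\psi(T)\|\lesssim MT^{-5/4}\qquad(\alpha\ne0).
\end{equation}
This proves the claims at time $T$. The implicit function theorem continues $\psi$ in time. We work on an interval starting at $T$ on which
\begin{equation}\label{BS}
Y_\psi(t)\le M,\qquad\|g(t)\|\le Mt^{-9/8},\qquad\|r(t)\|\le Mt^{-15/16},
\end{equation}
and we improve the last two bounds.

\emph{Step 2: Higher derivatives of $\psi$.} We claim that
\begin{equation}\label{high}
\|\partial^\alpha\psi(t)\|\lesssim Mt^{-\min\{[\alpha]/4,\,9/8\}+}.
\end{equation}
For $[\alpha]\le2$ this is part of~\eqref{BS}. For $[\alpha]\ge3$ we apply Lemma~\ref{l:mult}(ii) to the Duhamel formula for~\eqref{rg}, splitting the integral at $t'=\max\{T,t/2\}$. The free term satisfies~\eqref{high}, by~\eqref{init} if $t\le2T$ and by the kernel bound otherwise. The term containing $g$ satisfies~\eqref{high} by~\eqref{BS}. It remains to treat $Q$.

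For $[\alpha]=3$ we use the second form in~\eqref{Q}. The contribution is at most
\[
CM^2\int_T^t\big((1+t-s)^{-3/4}s^{-1}+(1+t-s)^{-1}s^{-3/4}\big)\rd s\lesssim M^2t^{-3/4+}.
\]
Hence $\|Q\|\lesssim M^2t^{-1+}$, which proves~\eqref{high} for $[\alpha]=4$. By Bernstein's inequality, all derivatives of weight at least $4$ are then $O(Mt^{-1+})$. Consequently,
\begin{equation}\label{mono}
\text{every monomial of degree}\ge2\text{ and weight}\ge5\text{ is }O(M^2t^{-5/4+}).
\end{equation}
In particular, $\|\nabla Q\|\lesssim M^2t^{-5/4+}$. Now let $[\alpha]\ge5$. The integral over $[T,t']$ is at most $Ct^{-5/4}\int_T^t\|Q\|$. On $[t',t]$ we move one derivative onto $Q$, choosing a $y$-derivative if there is one. This leaves weight at least $4$ on the kernel. Both parts are $O(M^2t^{-5/4+})$, and~\eqref{high} follows.

\emph{Step 3: Derivatives of $r$.} By Lemma~\ref{l:A}(i), $\|A\|_{C^m}\lesssim Mt^{-1/2}$ for every $m$. Thus $\|v\|\lesssim Mt^{-1/2}$ and $\|u-U\|\lesssim M$. Parabolic smoothing on $[t-1,t]$ gives $\|u(t)-U\|_{C^m}\lesssim M$. By~\eqref{v}, $\|r\|_{C^m}\lesssim M$ for every $m$. Interpolating with~\eqref{BS}, we find $\|r\|_{C^4}\lesssim Mt^{-15/16+}$. It follows that $\|v\|_{C^1}\lesssim Mt^{-1/2}$. Since $\|\nabla\psi\|_{C^3}\lesssim Mt^{-1/4}$, we also obtain
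\begin{equation}\label{Fr}
\cF_\psi(U+v)=\cF_\psi(U+A)+Lr+O(M^2t^{-19/16+}).
\end{equation}

\emph{Step 4: Estimating $g$.} Let $A^{\rm nl}$ be $A$ minus its linear part. The linear part of~\eqref{res} is $L(A-A^{\rm nl}-U'\psi)$. So by~\eqref{veq} and~\eqref{Fr},
\[
\cN=-aU'Q+Z_2-LA^{\rm nl}+O\big(M^2t^{-19/16+}+Mt^{-1/2}\|\psi_t\|\big).
\]
Expand $Z_2$ and $A^{\rm nl}$ to degree $4$. The remainders are $O(M^5t^{-5/4})$, and the monomials have Fourier support in $\{|\zeta|\le4k_0\}$. By~\eqref{mono}, $Z_2=O(M^2t^{-5/4+})$. The same bound holds for $PLA^{\rm nl}=\lambda(D)PA^{\rm nl}$, by~\eqref{P}, \eqref{mono} and Lemma~\ref{l:mult}(i) with $j=4$. Finally, $P(U'Q)=\chi(D)Q$. Comparing~\eqref{psieq} with~\eqref{rg}, we obtain
\[
\|g\|\lesssim M^2t^{-19/16+}+Mt^{-1/2}\|\psi_t\|.
\]
By~\eqref{rg} and~\eqref{high}, $\|\psi_t\|\lesssim Mt^{-1+}+\|g\|$. For large $T_0$ we conclude that
\begin{equation}\label{gest}
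\|g\|\lesssim M^2t^{-19/16+},\qquad\|\psi_t\|\lesssim Mt^{-1+}.
\end{equation}

\emph{Step 5: Estimating $r$.} We have $r_t=\cF_\psi(U+v)+\psi_t(U'+v_x)/(1+\psi_x)-A_t$. Bernstein's inequality gives $\|A_t\|\lesssim\|\psi_t\|$. By~\eqref{res}, \eqref{high}, \eqref{Fr} and~\eqref{gest}, it follows that $r_t-Lr=O(Mt^{-1+})$. Lemma~\ref{l:damp} and~\eqref{init} then give $\|(I-JP)r\|\lesssim Mt^{-1+}$.

By~\eqref{psieq}, $Pr=(\chi(D)-1)\psi-PA$. The first term is $O(Mt^{-1+})$ by Lemma~\ref{l:mult}(i). So is the contribution to $PA$ of all terms of weight at least $4$. Each remaining term of $A$ has the form $c(x)h$, where $h$ is a monomial of weight $2$ or $3$ and $c\perp U'$. The symbol $\chi(\zeta)\langle q_\zeta,c\rangle$ vanishes at $0$ and is even in $\eta$, so its Taylor terms have weight at least $2$. By~\eqref{P} and Lemma~\ref{l:mult}(i), $P(ch)=O(Mt^{-1+})$. Altogether,
\begin{equation}\label{rest}
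\|r\|\lesssim Mt^{-1+}.
\end{equation}

\emph{Step 6: Conclusion.} For large $T_0$, the bounds~\eqref{gest} and~\eqref{rest} improve the last two inequalities in~\eqref{BS} by a factor of $2$. All three inequalities are strict at $t=T$. Indeed, \eqref{init} implies~\eqref{high} at that time, so Steps 3 and 4 apply there with no assumption on $g$.

As long as~\eqref{BS} holds, $u$ and $\psi_t$ are bounded and $\|v_x\|+\|\psi_x\|$ is small, so $u$ and $\psi$ can be continued. Thus~\eqref{BS} persists until $Y_\psi$ reaches $M$. Finally,
\[
\psi_t-\cS(\psi)=(\lambda(D)-\Lambda)\psi+a(\chi(D)-1)Q+g=O(Mt^{-9/8+}),
\]
by~\eqref{disp}, Lemma~\ref{l:mult}(i), \eqref{high} and~\eqref{mono}.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Set $M_2=\infty$, and $M_d=m_0$ for $d\ge3$. Pick $M'\in(M,M_d)$. Let $M_1$ be the bound that Theorem~\ref{t:phase} gives for data of size $M'$. We apply Proposition~\ref{p:it} with $T=\delta^{-4/5}$, and with $M_*=2\max\{1,M',M_1\}$ in place of $M$. For small $\delta_0$, the function $\psi$ and the forcing $G=\psi_t-\cS(\psi)$ satisfy~\eqref{data} with constant $M'$. Hence $Y_\psi\le M_1<M_*$ on $[T,T_1)$, which forces $T_1=\infty$.

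Shifting time back gives~\eqref{m2} and~\eqref{m3}. At the point $x'=x+\psi(x,y)$ we have
\[
u(x',y)-U\big(x'-\psi(x',y)\big)=v(x,y)+O(\|\psi\|\,\|\psi_x\|).
\]
This proves~\eqref{m1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
We use Proposition~\ref{p:it} with $M_*=1$ and $\phi_0=0$. Fix $T\ge T_0$ so large that $CT^{-1/16}\le\min\{m_0,1/(2C_0)\}$. Put $\delta_0=T^{-5/4}$ and $M=T^{5/4}\|u_0-U\|$. Then~\eqref{data} holds with constant $CMT^{-1/16}$. Theorem~\ref{t:phase}(i) gives $Y_\psi\le M/2$. So $T_1=\infty$, and $\|u-U\|\le CM$ for all times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:asym}]
By~\eqref{m1} it suffices to show that $\|\psi(t)\|\to0$. We use the shifted time. For every $t$, the function $u(t)-U$ vanishes at infinity. So~\eqref{gauge} can be solved within the closed subspace of $\cX$ of functions vanishing at infinity. By local uniqueness, $\psi(t)$ lies in this subspace.

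Let $d\ge3$. We restart~\eqref{small} at a time $T_2\ge T$. The linear term tends to zero as $t\to\infty$, and the terms involving $G$ are $O(T_2^{-1/16})$. Letting $t\to\infty$ and then $T_2\to\infty$ gives $\limsup Y_\psi\le\frac12\limsup Y_\psi$. Hence $Y_\psi\to0$.

Let $d=2$, and normalize as in Section~\ref{s:ent}. Testing~\eqref{ent} with $\omega=\omega_0((x-x_0)/\ell^2,(y-y_0)/\ell)$ gives
\[
\frac{\rm d}{{\rm d}s}\int\omega\cosh(\psi/2)\le(C\ell^{-4}+\|G\|)\int\omega\cosh(\psi/2).
\]
We integrate over $[T_2,t]$ with $\ell^4=Nt$, where $N\ge1$. As $t\to\infty$, the $\omega$-weighted mean of $\cosh(\psi(T_2)/2)$ tends to $1$, uniformly in $z_0$. Letting $T_2\to\infty$ afterwards, we find
\[
\limsup_{t\to\infty}\ \sup_{z_0}\ \ell^{-3}\int\omega\,\psi(t)^2\lesssim N^{-1}.
\]
So the largest mean of $\psi(t)^2$ over boxes of size $t^{1/2}\times t^{1/4}$ has upper limit $O(N^{-1/4})$. Since $N$ is arbitrary, this mean tends to zero. The derivative bounds in~\eqref{m2} now give $\|\psi(t)\|\to0$.
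\end{proof}

\section{Outlook and open problems}
We do not know whether $M_d=\infty$ for $d\ge3$. Proposition~\ref{p:it} holds in every dimension, so the question concerns only the phase equation. For $d\ge3$ the factorization~\eqref{I1} acquires the extra term $(\Delta_y\phi)^2-|\nabla_y^2\phi|^2$. It has no sign, and the entropy structure is lost.

Theorem~\ref{t:main} does not assert that a large displacement stays close for all time to a solution of the unforced equation~\eqref{PE}. Buckling on successively larger scales might prevent this. It would also be interesting to treat displacements that grow linearly in $x$. This class includes rolls slightly beyond the zigzag boundary, for which the instability is expected to saturate without creating defects.

\appendix
\section{Verification of the hypotheses near onset}\label{s:app}
\begin{proof}[Proof of Proposition~\ref{p:onset}]
For small $\epsilon$ and $k$ near $1$, Lyapunov--Schmidt reduction gives a smooth family of even rolls $U=2\epsilon\cos kx+O(\epsilon^3)$. The remainder is orthogonal to $\cos kx$, and $\mu=(1-k^2)^2+3\epsilon^2+O(\epsilon^4)$. After division by $2\epsilon^2k^2$, the condition in Hypothesis~\ref{H1} reads $k^2-1+O(\epsilon^4)=0$. The implicit function theorem solves it for $k$, and every small $\mu>0$ is obtained in this way.

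Put $\kappa=3\epsilon^2$. In the basis $\re^{\ri nkx}$,
\[
-L_\zeta=\operatorname{diag}(p_n^2)+\kappa(1+2\cos2kx)+O(\kappa^2),\qquad p_n=(nk+\xi)^2+|\eta|^2-1.
\]

Suppose first that $|\zeta|\ge1/4$. Then $p_n\ge1$ for $|n|\ge2$, and $p_1+p_{-1}\ge1/10$. The indices with $|p_n|<1/20$ therefore lie in $\{0,1\}$ or in $\{0,-1\}$. On these modes the potential compresses to $\kappa+O(\kappa^2)$, and their coupling to the other modes is $O(\kappa)$. Hence $-L_\zeta\ge\kappa/2$ for small $\kappa$. Moreover, $-L_\zeta\ge|\eta|^4/2$ for large $|\eta|$.

Suppose now that $|\zeta|\le1/4$. The block with $n\ne\pm1$ is uniformly positive. In the basis $(\re^{\ri kx}\pm\re^{-\ri kx})/\sqrt2$, its Schur complement is
\[
\begin{pmatrix}X+Y+2\kappa&4k\xi|\zeta|^2\\4k\xi|\zeta|^2&X+Y\end{pmatrix}+\kappa^2B(\zeta),\qquad X=4k^2\xi^2,\quad Y=|\zeta|^4.
\]
Here $B$ is smooth in $(\xi,|\eta|^2)$, uniformly in $\kappa$. By reflection symmetry, $B_{12}$ is odd in $\xi$ and $B_{22}$ is even.

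For $\xi=0$, the lower right entry of the Schur complement is the minimum of $\langle w,-L_\zeta w\rangle$ over odd $w$ with prescribed $\sin kx$-component. At $\eta=0$ the minimizer is a multiple of $U'$. So this entry vanishes at $\zeta=0$, and by Hypothesis~\ref{H1} so does its derivative with respect to $|\eta|^2$. Thus $B_{12}=O(\sqrt X)$ and $B_{22}=O(X+Y)$. The determinant is
\[
(X-Y)^2+(2\kappa+O(\kappa^2))(X+Y)\ge\kappa(X+Y),
\]
and the trace is positive and bounded. It follows that $-L_\zeta\gtrsim\kappa(\xi^2+|\eta|^4)$. At $\zeta=0$ the Schur complement is $\operatorname{diag}(2\kappa+O(\kappa^2),0)$, so the kernel of $L_0$ is one-dimensional.
\end{proof}

\end{document}
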